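\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\iso}{\cong}

\numberwithin{equation}{section}

\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corol}[equation]{Corollary}

\title{Residual Finiteness In Soluble Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

P.~Hall proved that finitely generated abelian-by-nilpotent groups are residually finite and satisfy max-$n$, the maximal condition on normal subgroups \cite{hall54,hall59}. Jategaonkar \cite{jat} and Roseblade \cite{roseblade} extended residual finiteness to finitely generated abelian-by-polycyclic groups. Hall also showed that both properties can fail in derived length 3, and one would like to know which laws are strong enough to prevent this. In 1973 Remeslennikov asked for a description of the soluble varieties whose finitely generated groups are all residually finite. This is Problem 4.50 of the Kourovka Notebook, and it is listed as unsolved in the 2026 edition \cite{kourovka}.

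A related question is how many groups can share their finite quotients. The \emph{genus} of a finitely generated residually finite group is the set of isomorphism classes of finitely generated residually finite groups with the same profinite completion. Uncountable genera were found by Pyber \cite{pyber} and Nekrashevych \cite{nek}, and recently among groups of type $FP$ by Vankov \cite{vankov}. The genus of a metabelian group is countable, while Nikolov and Segal \cite{nikseg} constructed an uncountable genus of soluble groups of derived length 4. They ask whether derived length 3 is possible.

We settle both questions, and find that the obstructions are the same. For distinct primes $p$ and $q$ put
$$H_p=\left\{\begin{pmatrix}1&u&w\\0&s^n&v\\0&0&1\end{pmatrix}\;\middle|\; u,v,w\in\F_p[s^{\pm1}],\ n\in\Z\right\},\qquad L_{p,q}=C_p\wr(C_q\wr\Z).$$
Our main result (Theorem \ref{main}) is that \emph{the finitely generated groups of a soluble variety are all residually finite if and only if the variety contains none of the groups $H_p$ and $L_{p,q}$}. The same condition is necessary and sufficient for these finitely generated groups to satisfy max-$n$, to be Hopfian, or to be countable in number, and for every genus in the variety to be countable.

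In Section \ref{pairings} we show that a variety omitting every $H_p$ satisfies a bilinear commutator identity (Proposition \ref{pairing law}), and use it to deal with nilpotent-by-polycyclic groups (Propositions \ref{maxn} and \ref{rf}). In Section \ref{actions} we prove that if the $L_{p,q}$ are omitted as well, then every finitely generated soluble group of the variety is nilpotent-by-polycyclic (Theorem \ref{structure}). This reduction from arbitrary derived length is the main step. In Section \ref{genera} we build an uncountable genus in the variety generated by each excluded group (Propositions \ref{L genus} and \ref{H genus}). In the last section we assemble the classification, check that the list of excluded groups is irredundant (Corollary \ref{minimal}), and answer the question of Nikolov and Segal with centre-by-metabelian groups (Corollary \ref{length three}).

Our method in Section \ref{genera} is taken from MacQuarrie's treatment of profinite modules \cite{macq}: one proves a statement for coinvariant quotients, and then shows that nothing has been lost. There we apply his result that a finitely generated profinite module is determined by its coinvariants. Coinvariants also appear in Section \ref{actions}, but the modules are discrete, so his non-vanishing lemma for coinvariants \cite[2.8]{macq} is not available, and we use a growth argument.

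The closest earlier work that we know on Remeslennikov's problem is that of Groves, who studied soluble varieties by means of excluded subvarieties \cite{groves71} and investigated finiteness conditions of this kind for metanilpotent varieties \cite{groves73}. We claim no originality for the metanilpotent case. The groups $H_p$ and $L_{p,q}$ are variants of Hall's examples \cite{hall54,hall59,hall61}. Background on varieties can be found in \cite{neumann} and in the survey \cite{ks}, and background on infinite soluble groups in \cite{lr}.

\section{Preliminaries}\label{prelims}

We fix a variety of groups $\V$, which need not itself be soluble. Modules are left modules, wreath products are restricted, and $[x,y]=xyx^{-1}y^{-1}$. The augmentation ideal of $\Z A$ is written $I(A)$. The \emph{coinvariants} of a $\Z A$-module $M$ are $M_A=M/I(A)M$, and $A$ \emph{acts nilpotently} on $M$ if $I(A)^nM=0$ for some $n$.

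Suppose that $A$ is an abelian subgroup of some group, normalized by an element $g$. For $a\in A$ and $h=\sum h_is^i\in\Z[s^{\pm1}]$ we write
$$a^{h(g)}=\prod_i(g^iag^{-i})^{h_i}.$$
The map $a\mapsto a^{h(g)}$ is an endomorphism of $A$, and its image $A^{h(g)}$ is normalized by $g$. A polynomial in $\Z[s]$ is \emph{bimonic} if its leading and constant coefficients are $\pm1$.

We take the following results as known:

\begin{theorem}\label{known}
\begin{enumerate}
\item A polycyclic group $Q$ is finitely presented and residually finite, and the ring $\Z Q$ is Noetherian \textnormal{\cite{hall54,lr}}.
\item If $Q$ is polycyclic, then the submodules of finite index in a finitely generated $\Z Q$-module have intersection zero \textnormal{\cite{jat,roseblade}}.
\item Finitely generated groups with the same finite quotients have isomorphic profinite completions \textnormal{\cite{dfpr}}.
\item A finitely generated residually finite group is Hopfian \textnormal{(Mal'cev, see \cite{neumann})}.
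\end{enumerate}
\end{theorem}

A polycyclic group $Q$ can be written as a product $\langle g_1\rangle\cdots\langle g_r\rangle$ of cyclic subgroups. This lets us work with one element at a time:

\begin{lemma}\label{span}
Let $Q=\langle g_1\rangle\cdots\langle g_r\rangle$, let $A$ be a finitely generated $\Z Q$-module, and let $h_1,\hdots,h_r$ be bimonic. Then $A$ is the sum of a finitely generated subgroup and finitely many subgroups of the form $uh_i(g_i)A$ with $u\in Q$.
\end{lemma}

\begin{proof}
Let $A_{r+1}$ be the subgroup spanned by a finite set of module generators, and put $A_i=\Z\langle g_i\rangle A_{i+1}$, so that $A_1=A$. Since $h_i$ is bimonic, $\Z[s^{\pm1}]/(h_i)$ is spanned by the $s^n$ with $0\leq n<\deg h_i$. Hence
$$A_i\subseteq h_i(g_i)A+\sum_{0\leq n<\deg h_i}g_i^nA_{i+1}.$$
Apply these inclusions for $i=1,\hdots,r$ in turn.
\end{proof}

The ideals that arise from laws are stable under many substitutions. The next lemma restricts the prime ideals that can contain them.

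\begin{lemma}\label{dedekind}
Let $O$ be a commutative ring and $B$ an $O$-module, written multiplicatively. Let $\fa$ be an ideal of the group ring $\Z B$ that is mapped into itself by the ring endomorphism $b\mapsto b^o$ for every $o\in O$. Let $\fp\supseteq\fa$ be a prime ideal, let $K$ be the field of fractions of $\Z B/\fp$, and put
$$B_\fp=\{b\in B\,|\,b^o-1\in\fp\textnormal{ for all }o\in O\}.$$
Then $\fa$ has zero image in the group algebra $K[B/B_\fp]$.
\end{lemma}

\begin{proof}
Let $\chi:B\to K^\times$ be the natural map. If $\sum c_bb\in\fa$, then $\sum c_b\chi(b^o)=0$ for every $o\in O$. Each function $o\mapsto\chi(b^o)$ is a character of the additive group of $O$, and two elements of $B$ give the same character precisely when they are congruent modulo $B_\fp$. By linear independence of characters, the sum of the $c_b$ over each coset of $B_\fp$ is zero in $K$.
\end{proof}

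We will combine this with a standard fact of commutative algebra: if every prime ideal containing $\fa$ meets a set $\Sigma$, then $\fa$ contains a product of elements of $\Sigma$.

The following notion is familiar from the theory of varieties of group representations.

\begin{defn}
Let $\Gamma$ be any group. A $\Z\Gamma$-module $M$ is a \emph{$\V$-module} if $M\rtimes(\Gamma/C)\in\V$, where $C$ is the kernel of the action of $\Gamma$ on $M$. We denote by $J(\Gamma)$ the two-sided ideal of elements of $\Z\Gamma$ that annihilate every $\V$-module.
\end{defn}

\begin{lemma}\label{V modules}
\begin{enumerate}
\item Submodules, quotients and direct products of $\V$-modules are $\V$-modules, and $\Z\Gamma/J(\Gamma)$ is a $\V$-module.
\item Every group homomorphism $W\to\Gamma$ carries $J(W)$ into $J(\Gamma)$.
\item An abelian normal subgroup $M$ of a group $G\in\V$ is a $\V$-module for $G/M$.
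\end{enumerate}
\end{lemma}

\begin{proof}
The closure properties in 1 follow from those of $\V$, and $\Z\Gamma/J(\Gamma)$ embeds in the product of those quotients of the module $\Z\Gamma$ that are $\V$-modules. Part 2 holds because a $\V$-module for $\Gamma$ is also a $\V$-module for $W$. For 3, the subgroup $\{(g,g')\,|\,gM=g'M\}$ of $G\times G$ is isomorphic to $M\rtimes G$, and the group in question is a quotient of it.
\end{proof}

Finally we fix coordinates on $H_p$. For a commutative ring $R$ let $T(R)$ be the group of triples of elements of $R$ with multiplication
$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+uv').$$
Then $H_p=T(\F_p[s^{\pm1}])\rtimes\langle t\rangle$, where $t(u,v,w)t^{-1}=(su,s^{-1}v,w)$. We have $[(u,0,0),(0,v,0)]=(0,0,uv)$, so that $H_p$ is generated by $(1,0,0)$, $(0,1,0)$ and $t$. The elements $(0,0,w)$ form a central subgroup with metabelian quotient.

\section{Commutator Pairings}\label{pairings}

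Throughout this section we assume that $\V$ contains none of the groups $H_p$. Our first task is to turn this assumption into an identity.

\begin{defn}
A \emph{pairing} in a group $G$ is a triple $(X,Y,g)$, where $g\in G$ and $X,Y$ are subgroups of $G$ that are normalized by $g$ and centralized by $[X,Y]$.
\end{defn}

In a pairing the group $[X,Y]$ is abelian, and the commutator map $X\times Y\to[X,Y]$ is a homomorphism in each variable. For $x\in X$, $y\in Y$ and $\varphi=\sum\varphi_{ij}s_1^is_2^j\in\Z[s_1^{\pm1},s_2^{\pm1}]$ we may therefore define
$$[x,y]^\varphi=\prod_{i,j}[g^ixg^{-i},g^jyg^{-j}]^{\varphi_{ij}}.$$
We say that $\varphi$ \emph{kills} the pairing if $[x,y]^\varphi=1$ for all $x$ and $y$. The polynomials killing a given pairing form an ideal. Note that multiplying $\varphi$ by $z=s_1s_2$ conjugates $[x,y]^\varphi$ by $g$.

\begin{prop}\label{pairing law}
There is a non-empty finite product
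$$f=\prod_j(s_1^{a_j}s_2^{b_j}-1),\qquad a_j,b_j\in\Z,\quad a_j\neq b_j,$$
that kills every pairing in every group of $\V$.
\end{prop}

\begin{proof}
Let $\fri$ be the ideal of polynomials killing all such pairings. Define $\rho_p:\Z[s_1^{\pm1},s_2^{\pm1}]\to\F_p[s^{\pm1}]$ by $s_1\mapsto s$, $s_2\mapsto s^{-1}$. We first show that $\rho_p(\fri)\neq0$ for every prime $p$.

In the free group on $x,y,t$, let $\tilde X$ and $\tilde Y$ be the subgroups generated by the $t^ixt^{-i}$ and by the $t^iyt^{-i}$ respectively. For $u$ in either subgroup, let $\bar u\in\Z[s^{\pm1}]$ be the polynomial whose $i$th coefficient is the exponent sum in $u$ of the $i$th generator. Any word can be written as $w=uvct^k$ with $u\in\tilde X$, $v\in\tilde Y$ and $c\in[\tilde X,\tilde Y]$. Express $c$ as a product of terms $[u',v']^{\pm1}$ with $u'\in\tilde X$, $v'\in\tilde Y$, and let $\varphi$ be the corresponding sum of the $\pm\bar u'(s_1)\bar v'(s_2)$. In any pairing, $c$ takes the value $[x,y]^\varphi$.

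Suppose that $w$ is a law of $\V$. Substituting 1 for one or both of $x,y$ shows that $t^k$, $u$ and $v$ are laws, and hence so is $c$. Therefore
$$s_1^k-1,\ \bar u(s_1),\ \bar v(s_2),\ \varphi\in\fri.$$
If $\rho_p(\fri)=0$, then $k=0$, and at the three generators of $H_p$ the words $u,v,c$ take the trivial values $(\bar u(s),0,0)$, $(0,\bar v(s^{-1}),0)$ and $(0,0,\rho_p(\varphi))$. So every three-variable law of $\V$ vanishes on a generating triple of $H_p$. This makes $H_p$ a quotient of the free group of rank 3 in $\V$, contrary to our assumption.

If $(X,Y,g)$ is a pairing then so is $(X,Y,g^n)$ for every $n\in\Z$. Thus \ref{dedekind} applies to $\fri$, with $O=\Z$ and $B=\langle s_1,s_2\rangle$. Let $\fp\supseteq\fri$ be prime. If $B_\fp\leq\langle z\rangle$, then $\fri$ has zero image in $K[B/\langle z\rangle]=K[s^{\pm1}]$, which gives $\rho_p(\fri)=0$ for some $p$ (for all $p$, if $K$ has characteristic 0). Hence every such $\fp$ contains an element $s_1^as_2^b-1$ with $a\neq b$, and $\fri$ contains a product of these elements.
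\end{proof}

We fix $f$ from now on and put $D=\sum_j(|a_j|+|b_j|)$. Since $s_1^as_2^b=z^bs_1^{a-b}$, we can regard $f$ as a Laurent polynomial in $s_1$ over $\Z[z^{\pm1}]$ whose highest and lowest coefficients are units. Consequently
\begin{equation}\label{finite}
\Z[s_1^{\pm1},s_2^{\pm1}]=(f)+\sum_{0\leq i<D}\Z[z^{\pm1}]\,s_1^i.
\end{equation}

For the rest of the section let $G\in\V$ be finitely generated, and let $N$ be a nilpotent normal subgroup with $Q=G/N$ polycyclic. Write $Q=\langle g_1\rangle\cdots\langle g_r\rangle$.

\begin{prop}\label{maxn}
The group $G$ satisfies max-$n$.
\end{prop}

\begin{proof}
As $\Z Q$ is Noetherian, it is enough to show that each lower central factor $A_k=\gamma_k(N)/\gamma_{k+1}(N)$ is a finitely generated $\Z Q$-module. This holds for $k=1$ because $G$ is finitely generated and $Q$ is finitely presented. Suppose that the modules $A_1$ and $A_k$ are generated by finite sets $S$ and $S'$.

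Commutation gives a $Q$-equivariant bilinear map $\beta:A_1\times A_k\to A_{k+1}$, and the module $A_{k+1}$ is generated by the $\beta(ua,a')$ with $u\in Q$, $a\in S$, $a'\in S'$. In $G/\gamma_{k+2}(N)$ the images of $N$ and $\gamma_k(N)$ form a pairing with any element. Applying \eqref{finite} to $s_1^n$, we find for all $g\in Q$, $a\in A_1$, $a'\in A_k$ and $n\in\Z$ that
$$\beta(g^na,a')\in\sum_{0\leq i<D}\Z Q\,\beta(g^ia,a')=\sum_{0\leq i<D}\Z Q\,\beta(a,g^{-i}a').$$
Write $u=g_1^{n_1}\cdots g_r^{n_r}$ and use this $r$ times. It follows that $A_{k+1}$ is generated by the finitely many elements $\beta(a,g_r^{-i_r}\cdots g_1^{-i_1}a')$ with $a\in S$, $a'\in S'$ and $0\leq i_1,\hdots,i_r<D$.
\end{proof}

In particular the upper central factors of $N$ are finitely generated $\Z Q$-modules. The next lemma will be needed both here and in Section \ref{actions}.

\begin{lemma}\label{centre}
If the centre of $N$ is finitely generated as a group, then $G$ is polycyclic.
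\end{lemma}

\begin{proof}
Let $1=Z_0\leq Z_1\leq\cdots$ be the upper central series of $N$. We suppose that $Z_k/Z_{k-1}$ is a finitely generated group for some $k\geq1$, and prove the same for $Z_{k+1}/Z_k$.

Fix $g\in G/Z_{k-1}$ and let $\fa$ be the ideal killing the pairing $(Z_{k+1}/Z_{k-1},N/Z_{k-1},g)$. It contains $f$, and it contains $\varphi(z)$ whenever $\varphi(g)$ annihilates $Z_k/Z_{k-1}$. The endomorphism ring of $Z_k/Z_{k-1}$ is additively finitely generated, so by \eqref{finite} the same is true of $\Z[s_1^{\pm1},s_2^{\pm1}]/\fa$. Thus $s_1$ and $s_1^{-1}$ are integral over $\Z$ modulo $\fa$. So $\fa\cap\Z[s_1]$ contains a monic polynomial and a polynomial with constant term 1. Multiplying the first by a large power of $s_1$ and adding the second, we obtain a bimonic $h$ with $h(s_1)\in\fa$.

An element of $Z_{k+1}$ that commutes with $N$ modulo $Z_{k-1}$ lies in $Z_k$. Hence $h(g)$ annihilates $Z_{k+1}/Z_k$. There is such an $h$ for every $g$, so $Z_{k+1}/Z_k$ is a finitely generated group by \ref{span}.
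\end{proof}

\begin{prop}\label{rf}
The group $G$ is residually finite.
\end{prop}

\begin{proof}
Let $1\neq g\in G$. We seek a finite quotient in which $g$ survives. Our hypotheses pass to quotients, so after factoring out a normal subgroup maximal among those avoiding $g$, we may assume that every non-trivial normal subgroup contains $g$. By \ref{maxn} and \ref{known}, the $\Z Q$-module $Z(N)$ has a submodule of finite index avoiding $g$. This submodule must be trivial, so $Z(N)$ is finite. Now $G$ is polycyclic by \ref{centre}, and hence residually finite.
\end{proof}

\section{Nilpotent Actions}\label{actions}

In this section we assume that $\V$ contains none of the groups $H_p$ and none of the groups $L_{p,q}$. By a \emph{$\V$-triple} $(M,A,g)$ we mean a $\V$-module $M$ for some group $\Gamma$, an abelian subgroup $A$ of $\Gamma$, and an element $g\in\Gamma$ normalizing $A$. We will find a single bimonic polynomial $h$ such that $A^{h(g)}$ acts nilpotently on $M$ in every $\V$-triple.

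We begin with individual elements of $A$. Put $O=\Z[s^{\pm1}]$ and let $W=\Z\wr\Z=B\rtimes\langle t\rangle$. The base group $B=\{x^o\,|\,o\in O\}$ is the free $O$-module on $x$, with $s$ acting as conjugation by $t$. Write $x_i=t^ixt^{-i}$ and $\fa=J(W)\cap\Z B$.

\begin{lemma}\label{finite set}
There is a finite subset $\Phi$ of $\fa$ such that, for all distinct primes $p$ and $q$, some element of $\Phi$ has non-zero image in $\F_p[B/B^q]$.
\end{lemma}

\begin{proof}
First fix $p\neq q$. If $J(W)$ had zero image in $\F_p[C_q\wr\Z]$, then this group algebra would be a $\V$-module by \ref{V modules}, giving $L_{p,q}\in\V$. So after multiplying by a power of $t$ we have an element
$$\lambda=\sum_{|j|\leq n}\lambda_jt^j\in J(W),\qquad\lambda_j\in\Z B,$$
for which $\lambda_0$ has non-zero image in $\F_p[B/B^q]$. Enlarge $n$ so that $\lambda_0$ involves only those $x_i$ with $|i|\leq n$, and put $l=2n+1$.

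We remove the other terms by the usual shortening argument for ideals of group rings. The operation $\mu\mapsto\mu x_l-x_{l+i}\mu$ preserves $J(W)$ and multiplies the coefficient of $t^j$ by $x_{l+j}-x_{l+i}$. Applying it once for each $i$ with $0<|i|\leq n$ gives
$$\lambda_0\prod_{0<|i|\leq n}(x_l-x_{l+i})\in\fa.$$
Since $p\neq q$, we can substitute $q$th roots of unity from $\overline{\F}_p$ for $x_{-n},\hdots,x_n$ so that $\lambda_0$ does not vanish. Substitute 1 for $x_l$ and a primitive $q$th root of unity for all remaining variables. The displayed element takes a non-zero value, and so has non-zero image in $\F_p[B/B^q]$.

It remains to see that finitely many elements serve for all pairs $p,q$. Choose a non-zero element of $\fa$ and, for each prime $p$ dividing all its coefficients, an element of $\fa$ that is non-zero modulo $p$. The union of the supports of these elements injects into $B/B^q$ for all but finitely many $q$, and for such $q$ we have dealt with every $p$. For each remaining $q$, choose an element of $\fa$ with non-zero image in $\Z[B/B^q]$. This deals with all but finitely many $p$. Only finitely many pairs are left, and we add one element for each.
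\end{proof}

\begin{prop}\label{unipotent}
There are a bimonic polynomial $h_1$ and an integer $\nu\geq1$ such that $(a^{h_1(g)}-1)^\nu M=0$ for every $\V$-triple $(M,A,g)$ and every $a\in A$.
\end{prop}

\begin{proof}
For $o\in O$ and $n\in\Z$ the assignments $(x,t)\mapsto(x^o,t)$ and $(x,t)\mapsto(x,t^n)$ define endomorphisms of $W$, and by \ref{V modules} these map $\fa$ into itself. It follows that
$$\fh=\{o\in O\,|\,x^o-1\in\sqrt{\fa}\}$$
is an ideal of $O$, stable under each substitution $s\mapsto s^n$. We claim that $\fh\not\subseteq qO$ for every prime $q$.

Take $\Phi$ from \ref{finite set}, and let $S$ be the finite set of $o\in O$ such that $x^o$ occurs in an element of $\Phi$. Let $S^*$ be the set of non-zero $o\in O$ having a positive integer multiple in $S-S$. This set is also finite. For a prime ideal $\fp\supseteq\fa$ of $\Z B$, use the notation of \ref{dedekind} and write $B_\fp=\{x^o\,|\,o\in\fc_\fp\}$, where $\fc_\fp$ is an ideal of $O$. Let $\fb_\fp$ be the ideal generated by $S^*\cap\fc_\fp$. Two elements of $S$ are congruent modulo $\fc_\fp$ if and only if they are congruent modulo $\fb_\fp$. So by \ref{dedekind}, the set $\Phi$ has zero image in the group algebra over $K$ of the additive group $O/\fb_\fp$.

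If $q\neq\textnormal{char}\,K$ then $\Phi$ has non-zero image in $K[B/B^q]$, and therefore $\fb_\fp\not\subseteq qO$. In particular $S^*\cap\fc_\fp$ is not empty. If $q=\textnormal{char}\,K$ then $K^\times$ has no elements of order $q$, so that $qo\in\fc_\fp$ implies $o\in\fc_\fp$. Dividing an element of $S^*\cap\fc_\fp$ by the largest possible power of $q$, we see that $\fb_\fp\not\subseteq qO$ in this case as well. There are only finitely many distinct ideals $\fb_\fp$. Their product lies in every $\fc_\fp$, hence in $\fh$, and it lies in none of the prime ideals $qO$. This proves the claim.

Now apply \ref{dedekind} to the ideal $\fh$ of the group ring of $\langle s\rangle$, regarding $\langle s\rangle$ as a $\Z$-module. If $s$ had infinite order modulo some prime ideal containing $\fh$, then $\fh$ would vanish in $K[s^{\pm1}]$ for some field $K$, contradicting the claim. Hence $\fh$ contains a product $h_1$ of polynomials $s^n-1$ with $n\geq1$. Thus $h_1$ is bimonic and $(x^{h_1}-1)^\nu\in J(W)$ for some $\nu$. Finally apply the homomorphism $W\to\Gamma$ given by $x\mapsto a$, $t\mapsto g$.
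\end{proof}

An abelian group of unipotent operators need not act nilpotently, as the regular module of an infinite elementary abelian $p$-group over $\F_p$ shows. To go further we apply \ref{pairing law} to successive modules of coinvariants.

\begin{prop}\label{layers}
There are a bimonic polynomial $h_2$ and integers $m\geq1$, $l\geq\deg h_2$ such that for every $\V$-triple $(M,A,g)$ and all $a_1,\hdots,a_m\in A$ we have
$$\prod_{i=1}^m(a_i^{h_2(g)}-1)M\subseteq\fd^{m+1}M,$$
where $\fd$ is the ideal of $\Z A$ generated by the $g^ja_ig^{-j}-1$ with $1\leq i\leq m$ and $|j|\leq l$.
\end{prop}

\begin{proof}
Put $m=D+1$. Let $W_m=\Z^m\wr\Z=E\rtimes\langle t\rangle$, where $E$ is the free $O$-module on $e_1,\hdots,e_m$. We work in the $\V$-module $U=\Z W_m/J(W_m)$. Write $I=I(E)$ and
$$U^{(k)}=(I^kU)_E=I^kU/I^{k+1}U.$$
The map $E\times U^{(k)}\to U^{(k+1)}$ given by $(c,y)\mapsto(c-1)y$ is bilinear and commutes with $t$. If $C$ is the kernel of the action on $U$, then $(I^kU/I^{k+2}U)\rtimes(W_m/C)$ belongs to $\V$, and our map is induced by the commutator map of the pairing $(EC/C,\,I^kU/I^{k+2}U,\,tC)$. Writing $f=\sum f_{ij}s_1^is_2^j$, we therefore have
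\begin{equation}\label{layer law}
\sum_{i,j}f_{ij}\,(t^ict^{-i}-1)\,t^jy=0\qquad\textnormal{for all }c\in E,\ y\in U^{(k)}.
\end{equation}

Consider the additive map
$$\theta:E^{\otimes m}\otimes U^{(0)}\to U^{(m)},\qquad c_1\otimes\cdots\otimes c_m\otimes y\mapsto(c_1-1)\cdots(c_m-1)y,$$
with tensor products taken over $\Z$. Let $\Z[\tau_0^{\pm1},\hdots,\tau_m^{\pm1}]$ act on its domain, with $\tau_i$ acting as $t$ on the $i$th copy of $E$ for $i\geq1$ and $\tau_0$ acting as $t$ on $U^{(0)}$. Let $\fj$ be the ideal of those $\varphi$ with $\theta\circ\varphi=0$. Given $S\subseteq\{1,\hdots,D\}$, apply \eqref{layer law} to $c_m$ and $\prod_{i\in S}(c_i-1)y$, and then multiply by the remaining factors $c_i-1$. Since all the factors commute, this shows that
\begin{equation}\label{subsets}
f\Big(\tau_m,\ \tau_0\prod_{i\in S}\tau_i\Big)\in\fj.
\end{equation}

Let $\sigma_0,\hdots,\sigma_m$ be the images of $\tau_0,\hdots,\tau_m$ in the field of fractions $K$ of the quotient by a prime ideal containing $\fj$. We claim that one of $\sigma_1,\hdots,\sigma_m$ has multiplicative order at most $D$. Suppose that $\sigma_m$ does not. The factors of $f(\sigma_m,s_2)$ with $b_j=0$ are then non-zero constants, and each other factor has at most $|b_j|$ roots. So $f(\sigma_m,s_2)$ has at most $D$ roots in $K^\times$. By \eqref{subsets}, the sets
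$$\Sigma_k=\Big\{\prod_{i\in S}\sigma_i\,\Big|\,S\subseteq\{1,\hdots,k\}\Big\},\qquad 0\leq k\leq D,$$
have at most $D$ elements each. They form an increasing chain starting at $\{1\}$, so $\Sigma_k=\Sigma_{k-1}$ for some $k\geq1$. This set contains 1 and is closed under multiplication by $\sigma_k$. Hence $\sigma_k$ has order at most $D$, as claimed.

It follows that a power of $\prod_{i=1}^m(\tau_i^{D!}-1)$ lies in $\fj$. In other words $h_2(\tau_1)\cdots h_2(\tau_m)\in\fj$, where $h_2$ is a power of $s^{D!}-1$. Evaluating at $e_1\otimes\cdots\otimes e_m\otimes1$ gives
$$\prod_{i=1}^m(e_i^{h_2(t)}-1)\in I^{m+1}\Z W_m+J(W_m).$$
The ideal $I$ of $\Z E$ is the increasing union of the ideals $I_l$ generated by the $t^je_it^{-j}-1$ with $|j|\leq l$. So this relation holds with $I_l$ in place of $I$ for some $l\geq\deg h_2$. The result follows on applying the homomorphism $W_m\to\Gamma$ given by $e_i\mapsto a_i$, $t\mapsto g$.
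\end{proof}

We cannot finish with Nakayama's lemma, because each use of \ref{layers} brings in new conjugates. However, under repeated use the number of conjugates grows linearly, while the length of the products grows exponentially.

\begin{theorem}\label{nilpotent}
There is a bimonic polynomial $h$ such that $A^{h(g)}$ acts nilpotently on $M$ for every $\V$-triple $(M,A,g)$.
\end{theorem}

\begin{proof}
Keep the notation of \ref{unipotent} and \ref{layers}. Define $n_0=m$ and $n_{j+1}=n_j+\lfloor n_j/m\rfloor$. Then $n_{j+1}\geq(1+\frac1{2m})n_j$, so we can choose $\kappa$ with
$$n_\kappa\geq\nu m(2\kappa l+1).$$
We show that $I(A^{h(g)})^mM=0$ for $h=h_1h_2^\kappa$.

Fix $a_1,\hdots,a_m\in A^{h_1(g)}$. For $k,r\geq0$ let $\fd(k,r)$ be the ideal of $\Z A$ generated by the elements
$$g^j\,a_i^{h_2^k(g)}\,g^{-j}-1,\qquad1\leq i\leq m,\quad|j|\leq r.$$
As the $a_i$ are arbitrary, it suffices to prove that $\fd(\kappa,0)^mM=0$.

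Let $k\geq1$. We have $\fd(k,r)\subseteq\fd(k-1,r+l)$ because $l\geq\deg h_2$. Applying \ref{layers} to each product of $m$ generators of $\fd(k,r)$ gives
$$\fd(k,r)^mM\subseteq\fd(k-1,r+l)^{m+1}M.$$
Since $\Z A$ is commutative, this inclusion can be used on each of $\lfloor n/m\rfloor$ blocks of $m$ factors in an $n$th power. Thus
$$\fd(k,r)^nM\subseteq\fd(k-1,r+l)^{n+\lfloor n/m\rfloor}M,$$
and after $\kappa$ steps we obtain $\fd(\kappa,0)^mM\subseteq\fd(0,\kappa l)^{n_\kappa}M$. The ideal $\fd(0,\kappa l)$ has $m(2\kappa l+1)$ generators, each of the form $a-1$ with $a\in A^{h_1(g)}$. In a product of $n_\kappa$ of them some generator occurs at least $\nu$ times, so the product annihilates $M$ by \ref{unipotent}.
\end{proof}

\begin{corol}\label{large subgroup}
Let $\Gamma\in\V$ be finitely generated and nilpotent-by-polycyclic, and let $M$ be a $\V$-module for $\Gamma$. Then some normal subgroup $P$ with $\Gamma/P$ polycyclic acts nilpotently on $M$.
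\end{corol}

\begin{proof}
By \ref{maxn} we can choose $P$ maximal among the normal subgroups acting nilpotently on $M$. The finite direct sum $\bigoplus_k(I(P)^kM)_P$ is a $\V$-module for $\Gamma/P$, and any subgroup of $\Gamma$ acting nilpotently on it acts nilpotently on $M$. Passing to this module and to $\Gamma/P$, we may assume that no non-trivial normal subgroup of $\Gamma$ acts nilpotently on $M$. We must show that $\Gamma$ is polycyclic.

Let $N$ be a nilpotent normal subgroup with $\Gamma/N$ polycyclic. Its centre $A$ is a finitely generated $\Z[\Gamma/N]$-module by \ref{maxn}. Take $h$ from \ref{nilpotent}. By \ref{span}, there is a product $A_1$ of finitely many conjugates of subgroups $A^{h(g)}$ such that $A/A_1$ is a finitely generated group. A product of finitely many commuting subgroups acts nilpotently if each factor does, so $A_1$ acts nilpotently on $M$.

Let $A_2$ be the set of $a\in A$ for which $a-1$ is a nilpotent operator on $M$. This is a normal subgroup of $\Gamma$ containing $A_1$. It is generated by $A_1$ and finitely many further elements, so it also acts nilpotently. Hence $A_1=A_2=1$. Thus $A$ is a finitely generated group, and $\Gamma$ is polycyclic by \ref{centre}.
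\end{proof}

\begin{theorem}\label{structure}
Let $\V$ be a variety containing none of the groups $H_p$ and $L_{p,q}$. Then every finitely generated soluble group $G\in\V$ is nilpotent-by-polycyclic, satisfies max-$n$, and is residually finite.
\end{theorem}

\begin{proof}
By \ref{maxn} and \ref{rf} only the first assertion needs proof. We use induction on the derived length, the trivial group being clear. Let $M$ be the last non-trivial term of the derived series of $G$. Then $G/M$ has a nilpotent normal subgroup $N/M$ with $G/N$ polycyclic. By \ref{V modules} and \ref{large subgroup}, it also has a normal subgroup $P/M$ acting nilpotently on $M$ with $G/P$ polycyclic. The group $(N\cap P)/M$ is nilpotent and acts nilpotently on $M$, so $N\cap P$ is nilpotent. The quotient $G/(N\cap P)$ embeds in $G/N\times G/P$ and is therefore polycyclic.
\end{proof}

\section{Uncountable Genera}\label{genera}

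We turn to the varieties generated by the excluded groups. In each we construct a family of groups whose members differ only in a way that coinvariants do not detect.

Let $k$ be a finite field. We need the following result of MacQuarrie \cite[3.4]{macq}: two finitely generated profinite modules for the completed group algebra over $k$ of a profinite group are isomorphic, provided that their coinvariants are isomorphic for each member of a cofinal system of open normal subgroups. For abstract groups it takes this form:

\begin{lemma}\label{completion}
Let $Q$ be a finitely generated group and let $M,M'$ be finitely generated $kQ$-modules. Suppose that $M_U\iso M'_U$ as $kQ$-modules for every $U$ in a cofinal system of normal subgroups of finite index. Then $M\rtimes Q$ and $M'\rtimes Q$ have isomorphic profinite completions.
\end{lemma}

\begin{proof}
The finite groups $M_U\rtimes(Q/U)$ are cofinal among the finite quotients of $M\rtimes Q$. Its completion is therefore $\widehat M\rtimes\widehat Q$, where $\widehat M=\varprojlim M_U$. The profinite module $\widehat M$ is finitely generated and its coinvariants are the $M_U$. The same holds for $M'$, so $\widehat M\iso\widehat{M'}$ by the result just quoted.
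\end{proof}

To count isomorphism classes we argue as in \cite{nikseg}. There are only countably many homomorphisms from a finitely generated group to a given countable group. So $2^{\aleph_0}$ distinct normal subgroups of a finitely generated group always give $2^{\aleph_0}$ isomorphism classes of quotients.

\begin{prop}\label{L genus}
Let $p$ and $q$ be distinct primes. The variety generated by $L_{p,q}$ contains a finitely generated group that is not Hopfian, and a finitely generated residually finite group whose genus has cardinality $2^{\aleph_0}$.
\end{prop}

\begin{proof}
Let $Q=C_q\wr\Z=B\rtimes\langle t\rangle$, and let $k$ be a finite field of characteristic $p$ containing a primitive $q$th root of unity $\omega$. The group $kQ\rtimes Q$ is finitely generated and embeds in a direct power of $L_{p,q}$. Our examples are quotients of it.

Identify $X=\textnormal{Hom}(B,k^\times)$ with the compact space of sequences $\langle\omega\rangle^\Z$, on which $t$ acts as a shift. For a closed subset $Y$ let $C(Y)$ be the ring of locally constant functions $Y\to k$. Then $kB=C(X)$, and $C(Y)$ is the quotient of $kB$ by the ideal $\fa_Y$ of functions vanishing on $Y$. Define
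$$M(Y)=kQ\otimes_{kB}C(Y)=kQ/kQ\fa_Y,\qquad G(Y)=M(Y)\rtimes Q.$$
Since $kQ\fa_Y\cap kB=\fa_Y$, distinct sets $Y$ correspond to distinct normal subgroups of $kQ\rtimes Q$. If $Y'$ is a shift of $Y$, then right multiplication by a power of $t$ gives $M(Y)\iso M(Y')$.

First let $Y$ consist of the constant sequence 1 and the sequences $\delta_n$ for $n\geq0$, where $\delta_n$ has $\omega$ in position $n$ and 1 elsewhere. Then $Y'=Y\setminus\{\delta_0\}$ is a shift of $Y$, and restriction of functions gives a surjection $M(Y)\to M(Y')$ with non-zero kernel. So $G(Y)$ is not Hopfian.

For the second assertion we compute coinvariants. Let $U_n$ be the normal closure of $t^n$ in $Q$. Then $Q/U_n=C_q\wr C_n$, and the $U_n$ with $n\geq1$ are cofinal among the normal subgroups of finite index. The image of $kB$ in $k[Q/U_n]$ is $C(X_n)$, where $X_n$ is the finite set of sequences of period dividing $n$. Hence (compare \cite[2.6]{macq})
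\begin{equation}\label{coinvariants}
M(Y)_{U_n}\iso k[Q/U_n]\otimes_{kB}C(Y\cap X_n)\iso\bigoplus_{\chi\in Y\cap X_n}M(\{\chi\})_{U_n}.
\end{equation}
Up to isomorphism this depends only on the number of points of $Y$ in each finite orbit of the shift.

Choose distinct finite orbits $\Omega_1,\Omega_2,\hdots$ such that every word of length $2j+1$ occurs in the sequences of $\Omega_j$. Given any non-periodic $\chi\in X$, choose $\chi_j\in\Omega_j$ agreeing with $\chi$ in positions $-j,\hdots,j$, and put
$$Y_\chi=\{\chi,\chi_1,\chi_2,\hdots\}.$$
This set is closed because $\chi_j\to\chi$. It meets each $\Omega_j$ once and meets no other finite orbit. By \eqref{coinvariants} and \ref{completion}, the groups $G(Y_\chi)$ all have the same profinite completion. As $\chi$ is the only non-periodic point of $Y_\chi$, we have $2^{\aleph_0}$ distinct sets, and hence $2^{\aleph_0}$ isomorphism classes of groups.

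It remains to check residual finiteness. Since $Q$ is residually finite, we need only consider a non-zero element $\sum_{|i|\leq r}t^i\otimes\varphi_i$ of $M(Y_\chi)$. The $\chi_j$ are dense in $Y_\chi$, so $\varphi_i(\chi_j)\neq0$ for some $i$ and $j$. If $n>2r$ is a multiple of the period of $\chi_j$, then our element survives in the finite module
$$M(Y_\chi)_{U_n}=\bigoplus_{i\bmod n}t^i\otimes C(Y_\chi\cap X_n),$$
and hence in a finite quotient of $G(Y_\chi)$.
\end{proof}

For $H_p$ we vary a central subgroup in place of a module. The non-Hopfian example below follows an idea of Hall \cite{hall61}.

\begin{prop}\label{H genus}
For every prime $p$, the group $H_p$ has a quotient that is not Hopfian. It also has $2^{\aleph_0}$ pairwise non-isomorphic residually finite quotients with isomorphic profinite completions.
\end{prop}

\begin{proof}
Put $R=\F_p[s^{\pm1}]$, and identify each $\F_p$-subspace $V$ of $R$ with the central subgroup $\{(0,0,w)\,|\,w\in V\}$. The map $(u,v,w)\mapsto(su,v,sw)$ extends to an automorphism of $H_p$ fixing $t$. It shows that $H_p/s\F_p[s]$ is isomorphic to its proper quotient $H_p/\F_p[s]$, which proves the first assertion.

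For $n\geq1$ let $R_n=R/(s^n-1)R$ be the coinvariants of $R$ under $\langle s^n\rangle$, and let $V_n$ be the image of $V$ in $R_n$. The quotient of $H_p/V$ by the normal closure of $t^n$ is
\begin{equation}\label{H quotients}
(T(R_n)/V_n)\rtimes C_n.
\end{equation}
These finite groups are cofinal among the finite quotients of $H_p/V$. In particular $H_p/V$ is residually finite provided that $V=\bigcap_n(V+(s^n-1)R)$.

Define integers recursively by $r_j=j+d_1+\cdots+d_{j-1}$ and $d_j=2r_j+3$ for $j\geq1$, and fix an irreducible polynomial $\pi_j\in\F_p[s]$ of degree $d_j$. The subspace of $R$ spanned by $\pi_jR$ and the $s^i$ with $|i|\leq r_j$ has codimension at least 2. For each $j$ choose a hyperplane $P_j$ of $R$ containing this subspace, and put $V=\bigcap_jP_j$. There are $2^{\aleph_0}$ ways to make these choices. We claim that for every non-zero $a\in\F_p[s]$,
\begin{equation}\label{closure}
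V+aR=\bigcap_{\pi_j\mid a}P_j,
\end{equation}
where an empty intersection means $R$.

Each element of $R$ lies in all but finitely many $P_j$, so there is a natural map $\psi:R\to\bigoplus_jR/P_j$ with kernel $V$. The left side of \eqref{closure} is clearly contained in the right. For the reverse inclusion it suffices to show that $\psi(aR)$ contains the summand $R/P_j$ whenever $\pi_j\nmid a$.

Suppose first that $j\geq\deg a$. Then $a\pi_1\cdots\pi_{j-1}$ is invertible modulo $\pi_j$, so there is a polynomial $b$ of degree less than $d_j$ with
$$c=a\pi_1\cdots\pi_{j-1}b\notin P_j.$$
We have $c\in P_i$ for $i<j$ because $\pi_i\mid c$, and for $i>j$ because $\deg c\leq r_{j+1}\leq r_i$. So $\psi(c)$ spans $R/P_j$. Now suppose that $j<\deg a$ and $\pi_j\nmid a$. By the Chinese remainder theorem, some element of $aR$ lies outside $P_j$ and inside $P_i$ for all other $i<\deg a$. Its components with index at least $\deg a$ can be removed by the first case. This proves \eqref{closure}.

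Taking $a=\pi_j$ shows that $V$ determines every $P_j$, so we have $2^{\aleph_0}$ distinct subgroups $V$. Each $\pi_j$ divides some $s^n-1$, so \eqref{closure} also shows that $H_p/V$ is residually finite.

Finally let $V'$ arise from another choice of hyperplanes $P'_j$, and fix $n$. The multiplicative group of the finite field $R/\pi_jR$ permutes its $\F_p$-hyperplanes transitively. By the Chinese remainder theorem there is therefore a unit $\varepsilon$ of the finite ring $R_n$ that carries the image of $P_j$ to the image of $P'_j$ for every $j$ with $\pi_j\mid s^n-1$. By \eqref{closure} we have $\varepsilon V_n=V'_n$. The automorphism $(u,v,w)\mapsto(\varepsilon u,v,\varepsilon w)$ of $T(R_n)$ commutes with $t$, and so induces an isomorphism between the groups \eqref{H quotients} for $V$ and $V'$. Hence $H_p/V$ and $H_p/V'$ have the same finite quotients, and their completions are isomorphic by \ref{known}.
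\end{proof}

\section{Remeslennikov's Problem}\label{classification}

We now have both halves of the classification. It holds for the soluble groups of an arbitrary variety, and Remeslennikov's problem is the case in which the variety is itself soluble.

\begin{theorem}\label{main}
For a variety of groups $\V$ the following are equivalent:
\begin{enumerate}
\item $\V$ contains no group $H_p$ with $p$ prime, and no group $L_{p,q}$ with $p,q$ distinct primes.
\item Every finitely generated soluble group in $\V$ is residually finite.
\item Every finitely generated soluble group in $\V$ is Hopfian.
\item Every finitely generated soluble group in $\V$ satisfies max-$n$.
\item $\V$ contains only countably many finitely generated soluble groups, up to isomorphism.
\item Every finitely generated residually finite soluble group in $\V$ has countable genus.
\end{enumerate}
When these conditions hold, every finitely generated soluble group in $\V$ is nilpotent-by-polycyclic.
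\end{theorem}

\begin{proof}
By \ref{structure}, condition 1 implies 2, 4 and the final assertion. That 2 implies 3 is part of \ref{known}.

Assume 4. Every finitely generated soluble group in $\V$ is a quotient of one of countably many groups, namely the relatively free groups of finite rank in the subvarieties defined by a bound on the derived length. Each of these is countable and satisfies max-$n$, so has countably many normal subgroups. This gives 5.

A residually finite group satisfies exactly the laws common to its finite quotients. So if it is soluble and belongs to $\V$, then the same is true of every group in its genus. Thus 5 implies 6.

Finally, if 1 fails then both 3 and 6 fail, by \ref{L genus} and \ref{H genus}.
\end{proof}

No group can be dropped from the list in condition 1:

\begin{corol}\label{minimal}
The varieties generated by the individual groups $H_p$ and $L_{p,q}$ are pairwise incomparable. They are precisely the minimal soluble varieties containing a finitely generated group that is not residually finite.
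\end{corol}

\begin{proof}
The derived subgroup of $H_p$ is a non-abelian group of exponent dividing $p^2$. The derived subgroup of $L_{p,q}$ is a non-abelian extension of an elementary abelian $p$-group by an elementary abelian $q$-group, so it has elements of orders $p$ and $q$.

In the variety generated by $H_p$ every derived subgroup is a $p$-group, which excludes all other groups on the list. In the variety generated by $L_{p,q}$ every derived subgroup is an extension of an elementary abelian $p$-group by an elementary abelian $q$-group. If such an extension is an $r$-group for a prime $r$ then it is abelian, so this variety contains no $H_r$. If it contains $L_{p',q'}$, then the second derived subgroup gives $p'=p$, and the derived subgroup then gives $q'=q$. The second assertion now follows from \ref{main}.
\end{proof}

We also obtain the answer to the question of Nikolov and Segal:

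\begin{corol}\label{length three}
There are $2^{\aleph_0}$ pairwise non-isomorphic $3$-generator residually finite groups of derived length $3$ with the same profinite completion. They can be taken to be centre-by-metabelian.
\end{corol}

\begin{proof}
Take the quotients of $H_p$ given by \ref{H genus}. They all have the same derived length, which is at most 3. It is exactly 3 because there are only countably many finitely generated metabelian groups \cite{hall54}.
\end{proof}

We end with an example showing that the varieties in \ref{main} are not all accounted for by the theorem of Jategaonkar and Roseblade. Let $\V$ be the variety of groups $G$ in which $G'$ is nilpotent of class at most 2 and
$$[gag^{-1},b]=[a,gbg^{-1}]\qquad\textnormal{for all }a,b\in G',\ g\in G.$$
The derived subgroup of $L_{p,q}$ is not nilpotent, and the displayed identity fails in $H_p$ for $g=t$, $a=(s-1,0,0)$, $b=(0,s-1,0)$. So every finitely generated group in $\V$ is residually finite. Now $\V$ contains the finitely generated group $T(\Z[\frac12])\rtimes\Z$, where a generator of $\Z$ acts by $(u,v,w)\mapsto(2u,2v,4w)$. Any normal subgroup with polycyclic quotient contains non-trivial elements $(u,0,0)$ and $(0,v,0)$, and these do not commute. Hence this group is not abelian-by-polycyclic.

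\end{document}
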